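\documentclass[pre,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bnab}{\boldsymbol{\nabla}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Complete first-order Fokker-Planck equation and spreading laws for wave packets in nonlinear disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Fokker-Planck equation for a wave packet diffusing in a weakly disordered medium, complete at first order in the nonlinearity. Because the packet screens the disorder, its diffusion coefficient is a functional of the local energy distribution, which we obtain in closed form in two and three dimensions. This term is absent from the existing transport equations, although it is of the same order as the nonlinear drift they describe. In two dimensions it breaks the linear growth of the mean square radius (``locked explosion'') by a logarithmic term, and it displaces the center of mass of an asymmetric packet. In three dimensions, we find the asymptotic diffusion coefficient and show that it is approached as $t^{-3/2}$.
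\end{abstract}

\maketitle

\section{Introduction}

A wave launched in a weak random potential loses its direction after a few scattering events, and its average intensity then spreads by diffusion \cite{AM, Shapiro07}. In many situations the medium also responds to this intensity. This happens for light in disordered nonlinear crystals \cite{Schwartz07}, and for cold atoms diffusing in optical speckle \cite{Robert10} as soon as their interactions matter. The wave then moves in two potentials, one of which it creates itself.

The transport theory of this problem was built in three steps. Schwiete and Finkel'stein obtained a nonlinear diffusion equation in two dimensions (2D), where the nonlinearity acts through a smooth potential proportional to the average density \cite{SF10}. Cherroret and Wellens gave a diagrammatic derivation and generalized it to a Fokker-Planck equation in any dimension \cite{CW11}. Collisions between waves, which are of second order in the nonlinearity, were added afterwards \cite{Geiger12, SF13a, SF13b, Scoquart20}. The central prediction of this theory is known as locked explosion: for 2D white-noise disorder, the mean square radius grows exactly linearly in time, at a rate fixed by the total energy, with or without collisions \cite{SF10, SF13a, SF13b}. The corresponding law in three dimensions (3D) was left as an open question in Ref.~\cite{CW11}.

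In all these equations the wave is scattered by the bare random potential. The density, however, adjusts to the local shape of this potential, so that the nonlinear potential is correlated with the disorder and partly screens it. The mechanism is well known in other settings. It controls the temperature dependence of the conductivity of degenerate electrons \cite{Stern80, Gold86, ZNA01}, and the scattering of excitations in a condensate \cite{Gaul08}. For a uniform 2D Bose gas out of equilibrium, Scoquart \emph{et al.} noticed that this correlation shifts the imaginary part of the self-energy, and dropped the shift as small \cite{Scoquart20}. To our knowledge, its effect on a spreading wave packet has not been calculated.

The purpose of this paper is to carry out this calculation and to deduce the laws of spreading. We find that screening contributes to the current at the same order as the nonlinear terms of Refs.~\cite{SF10, CW11}, however weak the disorder. For a packet with a narrow spectrum, the full nonlinear current is twice the accepted value in 2D, and $2.59$ times that value in 3D. Locked explosion therefore fails at first order in the nonlinearity. We give the law that replaces it, predict a motion of the center of mass that the previous 2D equations forbid, and answer the 3D question at the same order.

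Section \ref{sec:frame} presents the transport equation and its consequences, and Sec.~\ref{sec:valid} the approximations involved. The scattering rate is calculated in Sec.~\ref{sec:micro}, and the Fokker-Planck equation is derived in Sec.~\ref{sec:FP}. Section \ref{sec:spread} is devoted to spreading in 2D and 3D. In Sec.~\ref{sec:check} we give a physical picture and compare the theory with two known limits. Three appendices contain the technical steps.

\section{Theoretical framework}
\label{sec:frame}

We consider the Gross-Pitaevskii equation in dimension $d=2$ or $3$, with $\hbar=1$:
\begin{equation}
\label{GPE}
i\partial_t\psi=\left[-\frac{\bnab^2}{2m}+V(\br)+g|\psi|^2\right]\psi .
\end{equation}
The random potential $V$ is Gaussian, with zero mean and a bounded, continuous, isotropic power spectrum $C(q)$. Unless otherwise stated it is a white noise, $C(q)=\gamma$. The scattering time at energy $\ep$ is then $\tau=1/(2\pi\nu_\ep\gamma)$, where $\nu_\ep\propto\ep^{d/2-1}$ is the density of states per unit volume. The diffusion coefficient and the mobility of the linear problem are
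\begin{equation}
D_\ep=\frac{2\ep\tau}{md}\propto\ep^{2-d/2},\qquad \mu_\ep=\frac{D_\ep}{\ep}.
\end{equation}
We denote by $n_\ep(\br,t)$ the average density at \emph{kinetic} energy $\ep$. The total density is $n=\int_0^\infty d\ep\,n_\ep$ (this normalization differs by $2\pi$ from that of Ref.~\cite{CW11}). The smooth nonlinear potential is $\theta=2gn$, and $\bF=-\bnab\theta$.

We will show that $n_\ep$ obeys
\begin{equation}
\label{FP}
\partial_tn_\ep+(\bnab+\bF\partial_\ep)\cdot\bJ_\ep=I^{\rm coll}_\ep,\qquad
\bJ_\ep=-\nu_\ep\mathcal{D}_\ep\,(\bnab+\bF\partial_\ep)\frac{n_\ep}{\nu_\ep},
\end{equation}
where $I^{\rm coll}_\ep\propto g^2$ is the collision term of Ref.~\cite{SF13a}, and
\begin{equation}
\label{Dfull}
\mathcal{D}_\ep(\br,t)=D_\ep\left[1+\frac{4g}{\ep}\int_0^\infty d\ep'\,K_d\!\left(\frac{\ep'}{\ep}\right)n_{\ep'}(\br,t)\right].
\end{equation}
With $\Theta$ the step function, the kernels are
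\begin{equation}
\label{kernels}
K_2(x)=\Theta(1-x),\qquad
K_3(x)=\frac13\left[1+\frac{1}{\sqrt x}\ln\left|\frac{1+\sqrt x}{1-\sqrt x}\right|+x\ln\left|1-\frac1x\right|\right].
\end{equation}
$K_3$ is positive and continuous, with $K_3(0)=1$, $K_3(1)=(1+2\ln2)/3$, and $K_3(x)\simeq1/(2x)$ at large $x$. The kernel for correlated disorder is given in Eq.~(\ref{Kgen}). Setting $K_d=0$ yields the equation of Refs.~\cite{SF13a, SF13b}. Setting also $I^{\rm coll}_\ep=0$ yields that of Refs.~\cite{SF10, CW11}.

Integration of Eq.~(\ref{FP}) over $\ep$ gives $\partial_tn+\bnab\cdot\bJ=0$. Since $\nu_\ep D_\ep\propto\ep$, the total current reads, at first order in $g$,
\begin{equation}
\label{Jtot}
\bJ=\int d\ep\left[-D_\ep\bnab n_\ep+\mu_\ep\bF n_\ep\right]+\bJ_s,\qquad
\bJ_s=-4g\iint d\ep\,d\ep'\,\mu_\ep K_d\!\left(\frac{\ep'}{\ep}\right)n_{\ep'}\bnab n_\ep .
\end{equation}
The diffusion and drift currents are thus joined by a screening current $\bJ_s$. To compare them, take a factorized distribution $n_\ep=w(\ep)n(\br)$ with $\int d\ep\,w=1$. In 2D the mobility $\mu=\tau/m$ is constant, and $\bJ_s=-\mu\bnab(gn^2)$ is \emph{equal} to the drift current for every $w$. In 3D, for a narrow $w$, the ratio of the two currents is $2K_3(1)\simeq1.59$.

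Equation (\ref{FP}) conserves $N=\int d^d\br\,n$ and the energy $E=E_{\rm kin}+E_{\rm int}$, where $E_{\rm kin}=\int d^d\br\,d\ep\,\ep\,n_\ep$ and $E_{\rm int}=g\int d^d\br\,n^2$. Indeed, collisions conserve number and kinetic energy, so that $dE_{\rm kin}/dt=\int d^d\br\,\bF\cdot\bJ=-\int d^d\br\,\theta\,\partial_tn=-dE_{\rm int}/dt$.

We now state the spreading laws, valid at first order in $g$. Moments are taken with the weight $n/N$, and $w(\ep)=N^{-1}\int d^d\br\,n_\ep$ is the spectrum of the packet. In 2D, at long times,
\begin{equation}
\label{loglaw}
\langle\br^2\rangle\simeq\frac{4\tau E}{mN}\,t+\Lambda\ln t+\text{const},\qquad
\Lambda=\frac{4gN}{\pi}\iint_{\ep'<\ep}d\ep\,d\ep'\,\frac{\ep'\,w(\ep)w(\ep')}{(\ep+\ep')^2}.
\end{equation}
The first term alone is the locked explosion. In addition, the center of mass undergoes the net displacement
\begin{equation}
\label{shift}
\delta\langle\br\rangle=\frac{2g}{\pi N}\iint_{\ep'<\ep}\frac{d\ep\,d\ep'}{\ep+\ep'}\iint d^2\br\,d^2\br'\,n_\ep(\br,0)\,n_{\ep'}(\br',0)\,\frac{\br'-\br}{|\br'-\br|^2}.
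\end{equation}
Neither $\Lambda$ nor $\delta\langle\br\rangle$ depends on the disorder strength, and both vanish in the previous theory. In 3D,
\begin{equation}
\label{law3}
\frac16\frac{d\langle\br^2\rangle}{dt}\simeq D_\infty+\frac{B}{t^{3/2}},
\end{equation}
with $D_\infty$ and $B$ given by Eqs.~(\ref{Dinf}) and (\ref{Bcoef}). The coefficient $B$ has the sign of $g$.

\section{Limit of weak disorder and weak nonlinearity}
\label{sec:valid}

Let $\ep$ be a typical kinetic energy, $v$ the corresponding velocity, $\ell=v\tau$ the mean free path, $L$ the size of the packet, and $\Delta\lesssim\ep$ the energy scale on which $n_\ep$ varies. We assume
\begin{equation}
\label{cond}
\Delta\tau\gg1,\qquad L\gg\ell,\qquad |g|n\ll\Delta .
\end{equation}
In particular $\ep\tau\gg1$ and $\eta=|g|n/\ep\ll1$. By a narrow spectrum we mean $\Delta\ll\ep$ within these conditions.

Like the earlier works, we rely on the ladder approximation. We use it in its kinetic form: the field entering a region much smaller than $\ell$ is a circular Gaussian speckle, independent of the potential inside that region. The rate of change of the Wigner function $f_\bp(\br,t)$ follows by propagating such a field perturbatively during a time $1/\Delta\ll t\ll\tau$ and keeping the terms proportional to $t$ \cite{ZLF}. This approximation leaves out weak localization, long-range speckle correlations \cite{CS09} and Altshuler-Aronov corrections \cite{ZNA01}, which carry additional powers of $1/(\ep\tau)$ or $1/(\Delta\tau)$. For a coherent source, $t=0$ denotes a time at which the speckle is already formed.

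The contributions to $\partial_tf/f$ can be ordered by powers of $g$, of $\gamma$ and of the spatial gradient. In the linear problem the leading ones are free streaming, of order $v/L$, and scattering, of order $1/\tau$. At first order in $g$, the term without gradient or disorder vanishes, since a uniform potential has no effect. Two terms remain:
\begin{equation}
\label{count}
g\times\text{gradient}\sim\eta\,\frac vL,\qquad g\times\gamma\sim\frac{\eta}{\tau}.
\end{equation}
Any further $\gamma$ costs a factor $1/(\ep\tau)$, and any further gradient a factor $1/(mvL)$. The diffusive current results from the balance between streaming and scattering, so \emph{both} terms in Eq.~(\ref{count}) change it by a relative amount $\eta$. The first is the force $\bF$, and the second is the one we have to calculate. Because the isotropic part of $f$ evolves slowly, we must also exclude terms of order $g\gamma^j$ that would redistribute energies in a uniform, isotropic state. They are absent because any function of the self-consistent Hamiltonian is a stationary solution of Eq.~(\ref{Hartree}) below, whatever $V$.

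Collisions appear at second order, with a rate $1/\tau_{\rm NL}\sim\eta^2\ep$ \cite{SF13a}. As in Refs.~\cite{SF13a, SF13b}, Eq.~(\ref{FP}) assumes $\tau\ll\tau_{\rm NL}$, that is $\tau|g|n\ll\sqrt{\ep\tau}$, and omits their direct action on the current. This omission is of relative order $\tau/\tau_{\rm NL}\sim\eta\,\tau|g|n$. It is small compared with the first-order terms when $\tau|g|n\ll1$, which is the range of the diagrammatic derivation in Ref.~\cite{CW11}. Our 2D laws do not need this last restriction, because they follow from a momentum balance in which collisions cancel.

\section{Scattering from the disorder in the nonlinear case}
\label{sec:micro}

In this section we calculate the term of order $g\gamma$. It involves no gradient, so we take a statistically uniform Gaussian field at $t=0$, independent of $V$. Its spectrum $f_\bp$ is smooth and rapidly decreasing, but otherwise arbitrary. For this initial condition the calculation is exact at the order considered. We keep a general $C(q)$, write $\ep_p=p^2/(2m)$ and $\int_\bp=\int d^d\bp/(2\pi)^d$, and use a periodic box whose volume $\Omega$ is sent to infinity at fixed $t$.

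\subsection{Equation of motion at fixed disorder}

Let $\langle\cdots\rangle_0$ be the average over the initial field for a given $V$, and $\rho(\br,\br',t)=\langle\psi(\br,t)\psi^*(\br',t)\rangle_0$. By Eq.~(\ref{GPE}), the nonlinearity adds to $i\partial_t\rho$ the term
\begin{equation}
g\left\langle\left[|\psi(\br)|^2-|\psi(\br')|^2\right]\psi(\br)\psi^*(\br')\right\rangle_0 .
\end{equation}
At first order in $g$ it is evaluated with the linear evolution, which keeps the field Gaussian. Wick's theorem then gives
\begin{equation}
\label{Hartree}
i\partial_t\rho=\left[-\frac{\bnab^2}{2m}+U,\rho\right]+O(g^2),\qquad U(\br,t)=V(\br)+2g\rho(\br,\br,t).
\end{equation}
The density in $U$ has not been averaged over the disorder. Replacing it by its average would lead to the potential $\theta$ alone.

\subsection{Response of the density}

We need this density at zeroth order in $g$ and first order in $V=\sum_\bq V_\bq e^{i\bq\cdot\br}$. The matrix elements of $\rho$ obey
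\begin{equation}
i\partial_t\rho_{\bk+\bq,\bk}=(\ep_{|\bk+\bq|}-\ep_k)\,\rho_{\bk+\bq,\bk}+V_\bq(f_\bk-f_{\bk+\bq}),
\end{equation}
and vanish initially for $\bq\neq0$. The Fourier component $\Omega^{-1}\sum_\bk\rho_{\bk+\bq,\bk}$ of the density is thus $\chi(\bq,t)V_\bq$, with
\begin{equation}
\label{chit}
\chi(\bq,t)=-i\int_0^tdt'\int_\bk(f_\bk-f_{\bk+\bq})\,e^{-i(\ep_{|\bk+\bq|}-\ep_k)t'}.
\end{equation}
At long times this tends to the static Lindhard function of the distribution $f$, namely $\chi(\bq)=\int_\bk(f_\bk-f_{\bk+\bq})/(\ep_k-\ep_{|\bk+\bq|}+i0)$. Shifting $\bk\to\bk-\bq$ in the second term, we obtain
\begin{equation}
\label{rechi}
\text{Re}\,\chi(\bq)=-4m\,\mathcal{P}\!\int_\bk\frac{f_\bk}{q^2-4(\bk\cdot\hat\bq)^2},
\end{equation}
where $\hat\bq=\bq/q$ and $\mathcal P$ is the principal value.

\subsection{Scattering rate}

Up to $O(g^2)$, Eq.~(\ref{Hartree}) is solved by $\rho(t)=S\rho(0)S^\dagger$, where $S$ is the evolution operator in the potential $U$. Unitarity gives
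\begin{equation}
\rho_{\bp\bp}(t)-f_\bp=\sum_{\bp'\neq\bp}|S_{\bp\bp'}|^2(f_{\bp'}-f_\bp).
\end{equation}
The off-diagonal elements of $S$ vanish when $V=0$. At second order in $V$ we therefore need only their Born approximation,
\begin{equation}
|S_{\bp\bp'}|^2=|V_\bq|^2\left|\int_0^tdt'\,e^{i\omega t'}\left[1+2g\chi(\bq,t')\right]\right|^2,
\end{equation}
with $\bq=\bp-\bp'$ and $\omega=\ep_p-\ep_{p'}$. The disorder average replaces $|V_\bq|^2$ by $C(q)/\Omega$. At first order in $C$ and in $g$, the change of the average spectrum is
\begin{equation}
\label{deltaf}
\delta f_\bp(t)=\int_{\bp'}C(q)(f_{\bp'}-f_\bp)\left\{|\Phi|^2+4g\,\text{Re}\left[\Phi^*\!\int_0^tdt'\,e^{i\omega t'}\chi(\bq,t')\right]\right\},
\end{equation}
where $\Phi=\int_0^tdt'e^{i\omega t'}$. We show in Appendix \ref{appA} that $\delta f_\bp(t)/t$ converges at long times to
\begin{equation}
\label{Idis}
I^{\rm dis}_\bp=2\pi\int_{\bp'}\delta(\ep_p-\ep_{p'})\,C(q)\left[1+4g\,\text{Re}\,\chi(\bq)\right](f_{\bp'}-f_\bp).
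\end{equation}
This has the form of the screened golden rule used for electrons \cite{Stern80, Gold86}, with the Fermi sea replaced by the spectrum of the wave. The scattering remains elastic and symmetric in $\bp$ and $\bp'$.

It is easy to locate the new term among the diagrams of Ref.~\cite{CW11}. Two pairs of paths meet at a nonlinear vertex: one creates the nonlinear potential, and the other is scattered by it. In the building blocks of that work, every disorder line has both ends on the same pair. The term $4g\,\text{Re}\,\chi$ collects the diagrams in which a line has one end on each pair. They conserve the density by themselves, so that their omission does not show up in a test of particle conservation.

\section{Derivation of the Fokker-Planck equation}
\label{sec:FP}

We now collect the terms listed in Sec.~\ref{sec:valid}. Streaming and the force $\bF$ come from the Wigner transform of Eq.~(\ref{Hartree}) at $V=0$, at first order in the gradient. Hence
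\begin{equation}
\label{Boltz}
\left[\partial_t+\bv\cdot\bnab+\bF\cdot\bnab_\bp\right]f_\bp=I^{\rm dis}_\bp+I^{\rm coll}_\bp,
\end{equation}
where $\bv=\bp/m$ and $\chi$ is evaluated with the local distribution. The collision integral is \cite{ZLF, SF13a}
\begin{equation}
I^{\rm coll}_\bp=4\pi g^2\int_{\bp_2}\int_{\bp_3}\delta(\ep_p+\ep_{p_2}-\ep_{p_3}-\ep_{p_4})\left[(f_\bp+f_{\bp_2})f_{\bp_3}f_{\bp_4}-f_\bp f_{\bp_2}(f_{\bp_3}+f_{\bp_4})\right],
\end{equation}
with $\bp_4=\bp+\bp_2-\bp_3$. It conserves number, momentum and kinetic energy.

Define $n_\ep$, $\bJ_\ep$ and $I^{\rm coll}_\ep$ as the integrals of $f_\bp$, $\bv f_\bp$ and $I^{\rm coll}_\bp$ with the weight $\int_\bp\delta(\ep-\ep_p)$. Applying this integration to Eq.~(\ref{Boltz}) removes $I^{\rm dis}_\bp$. After an integration by parts in the force term, it gives the first of Eqs.~(\ref{FP}).

For $L\gg\ell$, the distribution is the sum of its isotropic part $n_\ep/\nu_\ep$ and of a small first angular harmonic. The latter is odd in momentum and drops out of Eq.~(\ref{rechi}). The rate in Eq.~(\ref{Idis}) then depends on the directions only through the scattering angle $\varphi$, and
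\begin{equation}
\label{taustar}
\int_\bp\delta(\ep-\ep_p)\,\bv\,I^{\rm dis}_\bp=-\frac{\bJ_\ep}{\tau^*_\ep},\qquad
\frac1{\tau_\ep^*}=2\pi\nu_\ep\left\langle2s^2\,C(2ps)\left[1+4g\,\text{Re}\,\chi(2ps)\right]\right\rangle_s .
\end{equation}
Here $p=\sqrt{2m\ep}$, $s=\sin(\varphi/2)$, $2s^2=1-\cos\varphi$, and $\langle\cdots\rangle_s$ is the average over the outgoing direction. We take the same moment of the left-hand side of Eq.~(\ref{Boltz}), where only the isotropic part is needed. For $\tau\ll\tau_{\rm NL}$ this gives
\begin{equation}
\nu_\ep\frac{v^2}{d}(\bnab+\bF\partial_\ep)\frac{n_\ep}{\nu_\ep}=-\frac{\bJ_\ep}{\tau^*_\ep},
\end{equation}
which is the second of Eqs.~(\ref{FP}) with $\mathcal D_\ep=v^2\tau^*_\ep/d$.

It remains to evaluate $\tau_\ep^*$. With $u=\hat\bk\cdot\hat\bq$ and $x=\ep'/\ep$, Eq.~(\ref{rechi}) becomes
\begin{equation}
\label{hdef}
\text{Re}\,\chi(2ps)=-\frac1{2\ep}\int d\ep'\,n_{\ep'}\,h_d(s,x),\qquad h_d(s,x)=\mathcal P\left\langle\frac1{s^2-xu^2}\right\rangle_{\hat\bk}.
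\end{equation}
Expanding $\tau^*_\ep$ to first order in $g$, we arrive at Eq.~(\ref{Dfull}) with
\begin{equation}
\label{Kgen}
K_d=\frac{\langle s^2\,C(2ps)\,h_d(s,x)\rangle_s}{\langle2s^2\,C(2ps)\rangle_s}.
\end{equation}
This formula holds for correlated disorder, provided $D_\ep$ contains the transport time of the linear problem. The kernel then depends on $\ep$ as well as on $x$. For white noise $C$ cancels and $\langle2s^2\rangle_s=1$. The remaining integrals, performed in Appendix \ref{appB}, give Eq.~(\ref{kernels}). Despite the factor $1/\ep$ in Eq.~(\ref{Dfull}), the relative correction stays bounded as $\ep\to0$, because $\chi$ is bounded (Appendix \ref{appA}).

\section{Spreading of the wave packet}
\label{sec:spread}

In this section the disorder is a white noise. We use $N\,d\langle\br\rangle/dt=\int d^d\br\,\bJ$ and $N\,d\langle\br^2\rangle/dt=2\int d^d\br\,\br\cdot\bJ$, together with the overlaps
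\begin{equation}
\label{overlaps}
Q_{\ep\ep'}=\int d^d\br\,n_\ep n_{\ep'},\qquad A_{\ep\ep'}=-\frac1d\int d^d\br\,n_{\ep'}\,\br\cdot\bnab n_\ep,\qquad A_{\ep\ep'}+A_{\ep'\ep}=Q_{\ep\ep'}.
\end{equation}
These always appear multiplied by $g$. At first order they can thus be calculated from the linear diffusion equation. At long times (Appendix \ref{appC}),
\begin{equation}
\label{late}
Q_{\ep\ep'}\simeq\frac{N^2w(\ep)w(\ep')}{[4\pi(D_\ep+D_{\ep'})t]^{d/2}},\qquad A_{\ep\ep'}\simeq\frac{D_{\ep'}}{D_\ep+D_{\ep'}}\,Q_{\ep\ep'}.
\end{equation}

\subsection{Mean square radius in 2D}

In 2D, $1/\tau^*_\ep=(1-4gn^<_\ep/\ep)/\tau$, where $n^<_\ep=\int_0^\ep d\ep'\,n_{\ep'}$ is the density of slower particles. We multiply Eq.~(\ref{Boltz}) by $\tau\bv$ and integrate over all momenta. Collisions cancel, and
\begin{equation}
\label{balance}
(1+\tau\partial_t)\bJ=-\mu\left[\bnab\cdot\Pi+\bnab(gn^2)\right]+\bJ_s,\qquad
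\bJ_s=4g\int d\ep\,\frac{n^<_\ep}{\ep}\,\bJ_\ep,
\end{equation}
with $\Pi_{ij}=\int_\bp p_ip_jf_\bp/m$. Near isotropy has been used only in $\bJ_s$, which reduces to Eq.~(\ref{Jtot}) when $\bJ_\ep=-\mu\ep\bnab n_\ep$ is inserted. Since the trace of $\Pi$ is twice the kinetic energy density,
\begin{equation}
\label{virial}
\left(1+\tau\frac{d}{dt}\right)\frac{d\langle\br^2\rangle}{dt}=\frac{4\mu}{N}\left[E+4g\iint_{\ep'<\ep}d\ep\,d\ep'\,A_{\ep\ep'}\right].
\end{equation}
The operator $\tau\,d/dt$ only describes a delay of order $\tau$, and we drop it from now on.

The term $E$ alone gives the locked explosion. For $g>0$ and profiles $n_\ep$ that decrease with $|\br|$, all the $A_{\ep\ep'}$ are positive. By Eq.~(\ref{overlaps}), the second term in the brackets then lies between $0$ and $2E_{\rm int}$. For a factorized distribution it equals $E_{\rm int}$. The expansion rate is then proportional to $E_{\rm kin}+2E_{\rm int}$, which is not conserved. These statements hold even if collisions reshape the spectrum.

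At long times, Eq.~(\ref{late}) gives $A_{\ep\ep'}\simeq N^2w(\ep)w(\ep')\,\ep'/[4\pi\mu(\ep+\ep')^2t]$. The second term of Eq.~(\ref{virial}) becomes $\Lambda/t$, which establishes Eq.~(\ref{loglaw}). For a narrow spectrum, $\Lambda=gN/(2\pi\ep)$. If the initial distribution is factorized and Gaussian, with variance $\sigma^2$ in each direction, the whole evolution is explicit (Appendix \ref{appC}):
\begin{equation}
\label{gauss}
\langle\br^2\rangle=2\sigma^2+\frac{4\mu E}{N}t+\frac{2gN}{\pi}\iint_{\ep'<\ep}d\ep\,d\ep'\,\frac{w(\ep)w(\ep')}{(\ep+\ep')^2}\left[2\ep'\ln(1+z)+(\ep-\ep')\frac{z}{1+z}\right],
\end{equation}
where $z=\mu(\ep+\ep')t/\sigma^2$.

\subsection{Center of mass in 2D}

The bracket in Eq.~(\ref{balance}) integrates to zero over space. Without $\bJ_s$, a packet with no initial momentum would therefore keep its center of mass forever. With it,
\begin{equation}
\label{com}
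\frac{d\langle\br\rangle}{dt}=-\frac{4g\mu}{N}\iint_{\ep'<\ep}d\ep\,d\ep'\int d^2\br\,n_{\ep'}\bnab n_\ep .
\end{equation}
Let $b=D_\ep+D_{\ep'}$ and $P(\mathbf R,t)=e^{-R^2/(4bt)}/(4\pi bt)$. For linear diffusion, the convolution of the two heat kernels gives
\begin{equation}
\int d^2\br\,n_{\ep'}\bnab n_\ep=\iint d^2\br\,d^2\br'\,n_\ep(\br,0)\,n_{\ep'}(\br',0)\,(\bnab P)(\br'-\br,t).
\end{equation}
Using $\int_0^\infty dt\,\bnab P=-\mathbf R/(2\pi bR^2)$ and $b=\mu(\ep+\ep')$, we obtain Eq.~(\ref{shift}).

As an example, take two radially symmetric clouds that do not overlap, with populations $N_1$ and $N_2$, energies $\ep_1<\ep_2$, and centers a distance $R$ apart. For $g>0$ the center of mass moves towards the slow cloud by
\begin{equation}
|\delta\langle\br\rangle|=\frac{2gN_1N_2}{\pi(N_1+N_2)(\ep_1+\ep_2)R}.
\end{equation}
The fast particles diffuse more easily on the side where the slow ones screen the disorder, while the reverse effect is absent. The momentum needed for this motion is supplied by the random potential.

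\subsection{Frequent collisions in 2D}

The balance (\ref{balance}) does not require $\tau\ll\tau_{\rm NL}$. It also applies to a normal quantum Bose gas, for which Wick's theorem leads to the same Eq.~(\ref{Hartree}). Suppose that collisions maintain a local Bose distribution $f$ at temperature $T$, drifting at the small velocity $\bJ/n$. Then $\bJ_\ep=-(\bJ/n)\,\ep\,\partial_\ep n_\ep$, and an integration by parts gives $\bJ_s=(4g\bJ/n)\int d\ep\,n_\ep^2$. We use $f^2=-T\partial_\ep f-f$ and $f(0)=e^y-1$, where $y=2\pi n/(mT)$ is the phase-space density. This leads to
\begin{equation}
\bJ_s=\frac{2mg}{\pi}\left[\frac{e^y-1}{y}-1\right]\bJ,
\end{equation}
valid as long as $|\bJ_s|\ll|\bJ|$ and conditions (\ref{cond}) hold. Thermalization thus does not restore the locked explosion. The relative correction is $2gn/T$ for $y\ll1$, and grows exponentially as the gas becomes degenerate.

\subsection{Mean square radius in 3D}

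Let $M(t)=\int d^3\br\,d\ep\,D_\ep n_\ep$. The three currents in Eq.~(\ref{Jtot}) give
\begin{equation}
\label{r3}
\frac N6\frac{d\langle\br^2\rangle}{dt}=M+2g\iint d\ep\,d\ep'\,\mu_\ep\left[A_{\ep'\ep}+2K_3(\ep'/\ep)A_{\ep\ep'}\right].
\end{equation}
Unlike in 2D, $M$ is not fixed by energy conservation. From Eq.~(\ref{FP}) and $\partial_\ep D_\ep=\mu_\ep/2$ we find, at first order in $g$,
\begin{equation}
\frac{dM}{dt}=\int d^3\br\,d\ep\,\frac{\mu_\ep}{2}\,\bF\cdot\bJ_\ep=g\iint d\ep\,d\ep'\,\mu_\ep D_\ep\int d^3\br\,\bnab n_\ep\cdot\bnab n_{\ep'}.
\end{equation}
The right-hand side is a total derivative, because linear diffusion implies $dQ_{\ep\ep'}/dt=-(D_\ep+D_{\ep'})\int d^3\br\,\bnab n_\ep\cdot\bnab n_{\ep'}$. Integrating over time and inserting the result into Eq.~(\ref{r3}), we obtain for any initial profile
\begin{equation}
\label{r3final}
\frac16\frac{d\langle\br^2\rangle}{dt}=D_\infty+\frac gN\iint d\ep\,d\ep'\,\mu_\ep\left[2A_{\ep'\ep}+4K_3(\ep'/\ep)A_{\ep\ep'}-\frac{D_\ep\,Q_{\ep\ep'}}{D_\ep+D_{\ep'}}\right],
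\end{equation}
where
\begin{equation}
\label{Dinf}
D_\infty=\frac{M(0)}{N}+\frac gN\iint d\ep\,d\ep'\,\frac{\mu_\ep D_\ep}{D_\ep+D_{\ep'}}\,Q_{\ep\ep'}(t=0).
\end{equation}
The last term is the permanent effect of the released interaction energy. It does not involve $K_3$, since screening is elastic. With Eq.~(\ref{late}), Eq.~(\ref{r3final}) reduces to the law (\ref{law3}), with
\begin{equation}
\label{Bcoef}
B=\frac{gN}{(4\pi)^{3/2}}\iint d\ep\,d\ep'\,w(\ep)w(\ep')\,\mu_\ep\,\frac{D_\ep+4K_3(\ep'/\ep)D_{\ep'}}{(D_\ep+D_{\ep'})^{5/2}}.
\end{equation}
The integrand is positive. A repulsive packet therefore approaches its final expansion rate from above, and an attractive one from below. For a factorized distribution with a narrow spectrum, $A_{\ep\ep'}=Q_{\ep\ep'}/2$ at all times, and
\begin{equation}
\frac16\frac{d\langle\br^2\rangle}{dt}=D_{E/N}\left[1+\frac{7+8\ln2}{6}\,\frac{E_{\rm int}(t)}{E}\right].
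\end{equation}
The numerical factor is $1/2+2K_3(1)\simeq2.09$. The equation of Ref.~\cite{CW11} would give $1/2$.

\section{Physical picture and comparison with known limits}
\label{sec:check}

Equation (\ref{Idis}) has the same interpretation as in a metal \cite{ZNA01}. Each component of the packet interferes with its own reflection from an impurity, and imprints a standing density pattern around it. Through the nonlinearity this pattern scatters the other components, coherently with the impurity itself. The amplitude $V_\bq$ thus becomes $V_\bq(1+2g\chi)$. In 2D, a shell of momentum $k$ responds only at $q>2k$, while a particle of momentum $p$ probes only $q<2p$. This is why a particle is screened only by slower ones.

Two known results test the sign and the size of the effect. The first concerns an excitation of kinetic energy $\ep$ in a condensate of density $n$ at rest. Bogoliubov theory gives its elastic scattering amplitude as \cite{Gaul08}
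\begin{equation}
V_\bq\,\frac{\ep}{\sqrt{\ep(\ep+2gn)}}\;\frac{\ep(1-\cos\varphi)-gn\cos\varphi}{\ep(1-\cos\varphi)+gn}=V_\bq\left[1-\frac{4gn}{\ep_q}+O(g^2)\right],
\end{equation}
with $\ep_q=2\ep(1-\cos\varphi)$. For a spectrum concentrated at $\bk=0$, Eq.~(\ref{rechi}) gives $\chi=-2n/\ep_q$, and $1+2g\chi$ reproduces this expression.

The second concerns degenerate spin-$1/2$ fermions in 2D, with a contact interaction $U_0$. Each fermion feels the density of the opposite spin, so that $2g$ must be replaced by $U_0$, and $n^<_\ep$ counts one spin state. The kernel $K_2$ gives $\delta\tau/\tau=2U_0n^<_\ep/\ep$. The conductivity is proportional to $\int d\ep\,\ep\,\tau^*_\ep(-\partial_\ep f)$, with $f$ the Fermi function. For $T\ll E_F$, its relative change is
\begin{equation}
\frac{2U_0}{E_F}\,\frac{m}{2\pi}\int d\ep\,f^2=\frac{mU_0}{\pi}\left(1-\frac{T}{E_F}\right).
\end{equation}
The term linear in $T$ is the first-order ballistic correction of Ref.~\cite{ZNA01} for this interaction.

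\section{Concluding remarks}

We have completed the Fokker-Planck description of wave packets in nonlinear disordered media at first order in $g$. The diffusion coefficient becomes the functional (\ref{Dfull}) of the energy distribution. In 2D this adds a logarithm to the growth of $\langle\br^2\rangle$ and allows the center of mass to move. In 3D, for a narrow spectrum, it makes the departure from a constant expansion rate about four times larger than the smooth potential alone would.

Other local nonlinearities are covered by the same derivation. If $g|\psi|^2$ is replaced by $W(|\psi|^2)$, we write $\psi(\br')$ as a multiple of $\psi(\br)$ plus an independent Gaussian variable. Equation (\ref{Hartree}) then holds with $2gn$ replaced by $\theta(n)=\int_0^\infty dX\,Xe^{-X}W(nX)$, and $4g$ in Eq.~(\ref{Dfull}) becomes $2\,d\theta/dn$.

Let us finally specify the range of the spreading laws. They rest on the ladder approximation and on an expansion in $g$, and we have not tested them numerically. They do not describe collapse, nor one-dimensional media, which have no diffusive regime. The explicit solutions also neglect the change of the spectrum by collisions during the spreading time $t$. This requires $t\ll\tau_{\rm NL}$ in 2D, and $t\ll\eta\tau_{\rm NL}$ in 3D, where collisions do not conserve $M$. Since $n\propto t^{-d/2}$, both conditions improve as the packet dilutes. Equations (\ref{loglaw}) and (\ref{law3}) thus also describe the late stage of a denser packet, if the origin of time and the spectrum $w$ are taken at that stage.

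In 2D, weak localization changes the expansion rate by a relative amount of order $\ln(t/\tau)/(\ep\tau)$ \cite{AM}. Screening dominates while $\tau|g|n\gg\ln(t/\tau)$, which is compatible with $\tau\ll\tau_{\rm NL}$ at weak disorder. At lower densities it can be isolated as the part of the rate that is odd in $g$. The displacement (\ref{shift}) offers a more direct test. For a locally isotropic initial momentum distribution it vanishes by symmetry in the linear problem, localization included, and it also vanishes in the earlier nonlinear equations.

\appendix

\section{}
\label{appA}

In this appendix we take the long-time limit of Eq.~(\ref{deltaf}) at fixed $\bp\ne0$. Let $\Gamma(\br)=\int_\bk f_\bk e^{-i\bk\cdot\br}$. Since $f$ is smooth and rapidly decreasing, the numbers $\Gamma_j=\max_{\hat\bq}\int_0^\infty dr\,r^j|\Gamma(r\hat\bq)|$ are finite. Shifting $\bk\to\bk-\bq$ in the second term of Eq.~(\ref{chit}) gives
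\begin{equation}
\chi(\bq,t)=-2\int_0^tdt'\,\sin(\ep_qt')\,\Gamma(\bq t'/m).
\end{equation}
With $|\sin(\ep_qt')|\le\ep_qt'$ we get $|\chi(\bq,t)|\le m\Gamma_1$. The limit $\chi(\bq)$ exists, obeys the same bound, and is continuous for $\bq\neq0$.

We write $\int_0^tdt'e^{i\omega t'}\chi(\bq,t')=\chi(\bq)\Phi+\mathcal R$. Bounding the sine by its argument or by one, we find, uniformly in $t$,
\begin{equation}
|\mathcal R|\le\int_0^\infty dt'\,|\chi(\bq,t')-\chi(\bq)|\le2\int_0^\infty dt'\,t'\,|\sin(\ep_qt')|\,|\Gamma(\bq t'/m)|\le m^2\min\left(\frac{\Gamma_2}{q},\frac{2\Gamma_1}{q^2}\right).
\end{equation}
The difference $f_{\bp'}-f_\bp$ is bounded, and is $O(q)$ at small $q$. Hence $C(q)|f_{\bp'}-f_\bp||\mathcal R|$ is bounded, and is $O(q^{-2})$ at large $q$. Since $|\Phi|\le\min(t,2/|\omega|)$, the contribution of $\mathcal R$ to Eq.~(\ref{deltaf}) converges at large $p'$ for $d\le3$, and grows at most as $\ln t$.

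The rest of Eq.~(\ref{deltaf}) is
\begin{equation}
\int_{\bp'}C(q)(f_{\bp'}-f_\bp)\left[1+4g\,\text{Re}\,\chi(\bq)\right]\frac{4\sin^2(\omega t/2)}{\omega^2}.
\end{equation}
The angular average of the first three factors is a bounded, continuous function of $\ep_{p'}$, and the integral converges at large $p'$ for $d\le3$. After division by $t$, the last factor tends to $2\pi\delta(\omega)$. This proves Eq.~(\ref{Idis}).

\section{}
\label{appB}

Here we evaluate $K_d(x)=\langle s^2h_d(s,x)\rangle_s$, with $h_d$ defined in Eq.~(\ref{hdef}). We set $a=\sqrt x$.

In 2D, $u$ is the cosine of a uniform angle. The principal value vanishes for $s<a$, and
\begin{equation}
h_2(s,x)=\frac{\Theta(s-a)}{s\sqrt{s^2-a^2}}.
\end{equation}
The variable $s$ has the density $2/(\pi\sqrt{1-s^2})$ on $[0,1]$. Thus $K_2=0$ for $x>1$, while for $x<1$
\begin{equation}
K_2(x)=\frac2\pi\int_a^1\frac{s\,ds}{\sqrt{(1-s^2)(s^2-a^2)}}=\frac1\pi\int_x^1\frac{dX}{\sqrt{(1-X)(X-x)}}=1 .
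\end{equation}

In 3D, $u$ is uniform on $[-1,1]$ and $s$ has the density $2s$ on $[0,1]$. Therefore
\begin{equation}
h_3(s,x)=\frac1{2as}\ln\left|\frac{s+a}{s-a}\right|,\qquad K_3(x)=\frac1a\int_0^1ds\,s^2\ln\left|\frac{s+a}{s-a}\right|>0 .
\end{equation}
A primitive of the last integrand is $[(s^3+a^3)\ln(s+a)-(s^3-a^3)\ln|s-a|+as^2]/3$. It follows that
\begin{equation}
K_3(x)=\frac1{3a}\left[a+(1+a^3)\ln(1+a)-(1-a^3)\ln|1-a|-2a^3\ln a\right],
\end{equation}
which is the expression given in Eq.~(\ref{kernels}).

\section{}
\label{appC}

In this appendix we calculate the overlaps (\ref{overlaps}). Under linear diffusion, a factorized Gaussian packet remains Gaussian at each energy, with weight $Nw(\ep)$ and variance $\sigma_\ep^2=\sigma^2+2D_\ep t$ in each direction. We have $\br\cdot\bnab n_\ep=-r^2n_\ep/\sigma_\ep^2$, and the product $n_\ep n_{\ep'}$ has variance $\sigma_\ep^2\sigma_{\ep'}^2/(\sigma_\ep^2+\sigma_{\ep'}^2)$. Hence
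\begin{equation}
Q_{\ep\ep'}=\frac{N^2w(\ep)w(\ep')}{[2\pi(\sigma_\ep^2+\sigma_{\ep'}^2)]^{d/2}},\qquad A_{\ep\ep'}=\frac{\sigma_{\ep'}^2}{\sigma_\ep^2+\sigma_{\ep'}^2}\,Q_{\ep\ep'}.
\end{equation}
Any initial profile with a finite second moment approaches this Gaussian form, with $\sigma_\ep^2\simeq2D_\ep t$. This gives Eq.~(\ref{late}).

In 2D, in terms of $z=\mu(\ep+\ep')t/\sigma^2$, we have $\sigma_\ep^2+\sigma_{\ep'}^2=2\sigma^2(1+z)$ and $\sigma_{\ep'}^2=\sigma^2[1+2\ep'z/(\ep+\ep')]$. Then
\begin{equation}
\int_0^tdt'\,A_{\ep\ep'}=\frac{N^2w(\ep)w(\ep')}{8\pi\mu(\ep+\ep')^2}\int_0^zdz'\,\frac{2\ep'(1+z')+\ep-\ep'}{(1+z')^2}.
\end{equation}
The last integral equals $2\ep'\ln(1+z)+(\ep-\ep')z/(1+z)$. Inserting it into the time integral of Eq.~(\ref{virial}) yields Eq.~(\ref{gauss}).

\end{document}
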